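\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\bf A short proof of a reduction of the slicing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giannopoulos, Paouris and Vritsiou bounded the isotropic constant of an isotropic convex body $K$ with regular covering numbers in terms of $I_1(K,Z_q^{\circ}(K))=\int_K\|\langle\cdot,x\rangle\|_{L_q(K)}dx$. We prove their theorem in about a page, from H\"older's inequality and Borell's comparison of moments, by splitting $K$ into cells and estimating the barycenter of each cell. The argument also applies to projections, so their estimate for the largest isotropic constant in $\R^n$ follows without constructing a regular body.
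\end{abstract}

\section{Introduction}

Let $K\subset\R^n$ be a convex body of volume $1$ with barycenter at the origin. One says that $K$ is isotropic, with isotropic constant $L_K>0$, when
\begin{equation}\label{eq:iso}
\int_K\langle x,y\rangle^2dx=L_K^2\|y\|_2^2\qquad\text{for all }y\in\R^n.
\end{equation}
Write $L_n$ for the largest value of $L_K$ in dimension $n$. The slicing problem asked whether $\sup_nL_n$ is finite. For many years the best estimates were $L_n\ls C\sqrt[4]{n}\log n$, due to Bourgain \cite{Bou}, and then $L_n\ls C\sqrt[4]{n}$, due to Klartag \cite{Kl}. Klartag and Lehec \cite{KL1} gave an affirmative answer, using a bound of Guan \cite{Gu}.

In 2011, Giannopoulos, Paouris and Vritsiou \cite{GPV} developed Bourgain's method into a reduction of the problem to estimates for
\begin{equation}
I_1(K,Z_q^{\circ}(K))=\int_K\Big(\int_K|\langle x,y\rangle|^qdy\Big)^{1/q}dx.
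\end{equation}
This note gives an elementary proof of their main result, \cite[Theorem 1.1]{GPV}.

\begin{theorem}[Giannopoulos--Paouris--Vritsiou]\label{th:main}
There are absolute constants $\rho\in(0,1)$ and $C>0$ for which the following holds. Let $\kappa,\tau\gr1$ and $n\gr n_0(\tau)$, and let $K$ be an isotropic convex body in $\R^n$ which is $(\kappa,\tau)$-regular, meaning that
\begin{equation}\label{eq:regular}
\log N(K,tB_2^n)\ls\frac{\kappa n^2\log^2n}{t^2}\qquad\text{whenever }t\gr\tau\sqrt{n\log n}.
\end{equation}
If $2\ls q\ls\rho^2n$ and $I_1(K,Z_q^{\circ}(K))\ls\rho nL_K^2$, then
\begin{equation}\label{eq:main}
L_K^2\ls C\kappa\sqrt{\frac nq}\,\log^2n\,\max\left\{1,\frac{I_1(K,Z_q^{\circ}(K))}{\sqrt{qn}\,L_K^2}\right\}.
\end{equation}
\end{theorem}

We know of two earlier routes to this statement. The original one bounds $\|x\|_2^2$ through the maximum of $|\langle x,z\rangle|$ over the points $z$ of a net. This requires control of $\|\langle\cdot,z\rangle\|_{L_q(K)}$ at every point of the net, whereas the hypothesis controls only its mean. The authors therefore replace $K$ by a truncated body and compare the centroid bodies of the two \cite[Lemma 2.3]{GPV}. They then apply a maximal inequality \cite[Lemma 2.1]{GPV} and adjust the mesh of the net to $q$, $\kappa$ and $I_1(K,Z_q^{\circ}(K))$.

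The other route is to invoke the solution of the slicing problem, which gives much more than \eqref{eq:main} and now has several proofs; see for example \cite{KL1,Bi,Br,KL2,KM}. The simplest one that we know is by Kipp and E.~Milman \cite{KM}. It uses the Brenier map, Caffarelli's regularity and contraction theorems, the twice differentiated Monge--Amp\`ere equation and the Gaussian Poincar\'e inequality.

Our proof, in Section 3, quotes only the classical moment comparison \eqref{eq:borell}. We split $K$ into cells and average $\langle x,y\rangle$ over the pairs of points which lie in the same cell. No maximum is taken, so the mean $I_1(K,Z_q^{\circ}(K))$ suffices, and neither the truncation nor the maximal inequality is needed. The radius of the cells is always $\frac12\sqrt nL_K$. Two ideas are retained from \cite{GPV}: covering $K$ at a single scale, and passing from the exponent $q$ to the logarithm of the covering number.

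To deduce a bound for $L_n$ from Theorem \ref{th:main}, one needs a regular body with nearly maximal isotropic constant. Such a body is constructed in \cite[Section 5]{GPV}, following Dafnis and Paouris \cite{DP}. Our argument needs only a covering of one projection of $K$, so this construction can be omitted as well. In Section 4 we use classical covering estimates to obtain the bound announced in the abstract of \cite{GPV}.

\begin{theorem}\label{th:Ln}
Let $n\gr2$ and let $K$ be an isotropic convex body in $\R^n$ with $L_K=L_n$. If $q\gr2$ and $I_1(K,Z_q^{\circ}(K))\ls\rho nL_K^2$, then
\begin{equation}\label{eq:Ln}
L_n^2\ls C\log^2n\,\frac{I_1(K,Z_q^{\circ}(K))}{qL_K^2}.
\end{equation}
If in addition $I_1(K,Z_q^{\circ}(K))\ls C_1q^s\sqrt nL_K^2$, then $L_n\ls\sqrt{CC_1}\,\sqrt[4]{n}\,q^{-\frac{1-s}2}\log n$.
\end{theorem}

The condition $I_1(K,Z_q^{\circ}(K))\ls\rho nL_K^2$ is also present in the corresponding statement \cite[Theorem 5.11]{GPV}. In view of \cite{KL1}, neither theorem gives new information on the size of $L_n$; our contribution is the proof.

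\section{Notation and preliminaries}

The symbols $|\cdot|$, $\|\cdot\|_2$ and $B_2^n$ stand for volume, the Euclidean norm and its unit ball. For a subspace $F$, we let $P_F$ be the orthogonal projection onto $F$ and put $B_F=B_2^n\cap F$. Positive absolute constants are denoted by $c,C,c_1,c_2,\ldots$

By $N(A,B)$ we mean the least number of translates of $B$ needed to cover $A$. In \cite{GPV} the centers of covering balls are required to lie in $A$. This can only increase the covering number, so \eqref{eq:regular} in their convention implies \eqref{eq:regular} in ours.

Let $K$ be a convex body of volume $1$. A standard consequence of Borell's lemma \cite{Bo}, see \cite[Theorem 2.4.6]{BGVV}, is that every seminorm $f$ on $\R^n$ satisfies
\begin{equation}\label{eq:borell}
\|f\|_{L_p(K)}\ls\beta\,\frac pq\,\|f\|_{L_q(K)}\qquad(1\ls q\ls p<\infty),
\end{equation}
where $\beta\gr1$ is an absolute constant. We abbreviate the support function of the $L_p$-centroid body $Z_p(K)$ to
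\begin{equation}
h_p(x)=\Big(\int_K|\langle x,y\rangle|^pdy\Big)^{1/p}.
\end{equation}
Thus $h_p$ is a norm and $I_1(K,Z_q^{\circ}(K))=\|h_q\|_{L_1(K)}$. Applying \eqref{eq:borell} first to $|\langle x,\cdot\rangle|$ for each $x$, and then to $h_q$, we get
\begin{equation}\label{eq:twice}
\|h_p\|_{L_2(K)}\ls\beta\,\frac pq\,\|h_q\|_{L_2(K)}\ls2\beta^2\,\frac pq\,I_1(K,Z_q^{\circ}(K))\qquad(1\ls q\ls p).
\end{equation}
From now on, $\rho=1/(25\beta^2)$.

\section{The reduction}

Both theorems follow from a lower bound for covering numbers. For Theorem \ref{th:main} only the case $F=\R^n$ is needed, and then $P_F$ is the identity.

\begin{proposition}\label{prop:cells}
Let $K$ be an isotropic convex body in $\R^n$, let $F$ be a subspace of dimension at least $n/2$, and put $t=\frac12\sqrt nL_K$. If $q\gr2$ and $I:=I_1(K,Z_q^{\circ}(K))\ls\rho nL_K^2$, then
\begin{equation}\label{eq:lower}
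\log N(P_F(K),tB_F)\gr\frac{\rho\,qnL_K^2}{I}.
\end{equation}
\end{proposition}

\begin{proof}
Cover $P_F(K)$ by $N=N(P_F(K),tB_F)$ balls $z_i+tB_F$, and set $p=\max\{q,\log N\}$. Assign each $x\in K$ to the first ball that contains $P_Fx$. Ignoring null sets, this partitions $K$ into at most $N$ cells $A_i$ of positive volume. Let $b_i$ be the barycenter of $A_i$. The mean square distance from $P_Fx$, $x\in A_i$, to a fixed point is smallest when that point is $P_Fb_i$, and it is at most $t^2$ when the point is $z_i$. Hence
\begin{equation}
\int_{A_i}\|P_Fx\|_2^2dx=\int_{A_i}\|P_Fx-P_Fb_i\|_2^2dx+|A_i|\,\|P_Fb_i\|_2^2\ls|A_i|\big(t^2+\|b_i\|_2^2\big).
\end{equation}
By \eqref{eq:iso}, the left-hand sides add up to $(\dim F)L_K^2\gr2t^2$. Therefore
\begin{equation}\label{eq:bary}
\frac{nL_K^2}4=t^2\ls\sum_i|A_i|\,\|b_i\|_2^2=\sum_i\int_{A_i}\langle x,b_i\rangle\,dx.
\end{equation}

Let $g$ be the function equal to $1/|A_i|$ on $A_i$, so that $\int_Kg\ls N$. For $x\in A_i$, H\"older's inequality gives
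\begin{equation}
\langle x,b_i\rangle=\frac1{|A_i|}\int_{A_i}\langle x,y\rangle\,dy\ls\Big(\frac1{|A_i|}\int_{A_i}|\langle x,y\rangle|^pdy\Big)^{1/p}\ls g(x)^{1/p}h_p(x).
\end{equation}
Insert this in \eqref{eq:bary} and use H\"older's inequality again, noting that the exponent conjugate to $p$ is at most $2$. With $N^{1/p}\ls e$ and \eqref{eq:twice}, we obtain
\begin{equation}
\frac{nL_K^2}4\ls\int_Kg^{1/p}h_p\ls N^{1/p}\|h_p\|_{L_2(K)}\ls2e\beta^2\,\frac pq\,I.
\end{equation}
Since $8e<25$, it follows that $p>\rho\,qnL_K^2/I\gr q$. Hence $p=\log N$, which proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $n_0(\tau)=e^{\tau^2}$ and $C=4/\rho$, and let $t$ and $I$ be as above. If $t<\tau\sqrt{n\log n}$, then
\begin{equation}
L_K^2<4\tau^2\log n\ls4\log^2n,
\end{equation}
and \eqref{eq:main} holds because $\kappa\gr1$ and $q\ls n$. Otherwise \eqref{eq:regular} applies to $t$. Comparing it with \eqref{eq:lower} for $F=\R^n$, we get $\rho\,qnL_K^2/I\ls4\kappa n\log^2n/L_K^2$, that is,
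\begin{equation*}
L_K^2\ls C\kappa\log^2n\,\frac{I}{qL_K^2}=C\kappa\sqrt{\frac nq}\,\log^2n\,\frac{I}{\sqrt{qn}\,L_K^2}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The proof uses \eqref{eq:regular} at one radius only. It shows that, for all $n\gr2$ and $q\gr2$, a $(\kappa,\tau)$-regular isotropic body with $I\ls\rho nL_K^2$ satisfies
\begin{equation}
L_K^2\ls\max\left\{4\tau^2\log n,\ \frac{4\kappa}{\rho}\log^2n\,\frac{I}{qL_K^2}\right\}.
\end{equation}
\end{remark}

\section{Bodies with maximal isotropic constant}

We now prove Theorem \ref{th:Ln}. For a symmetric convex body $V$, let $V^{\circ}$ be its polar and $w(V)$ the average of its support function over the unit sphere. We need the following published results, none of which was used for Theorem \ref{th:main}.

\begin{enumerate}
\item[(i)] (Rogers and Shephard \cite{RS}.) Every convex body $K\subset\R^n$ satisfies $|K-K|\ls4^n|K|$.
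\item[(ii)] (Bourgain, Klartag and V.~Milman \cite{BKM}; see also \cite[Section 3.2]{Bi}.) If $K\subset\R^n$ is isotropic and $L_K=L_n$, then $|K\cap c_1\sqrt nB_2^n|\gr c_2^n$.
\item[(iii)] (Lewis, Figiel and Tomczak-Jaegermann, Pisier; see \cite{Pi}.) Every symmetric convex body in $\R^n$, $n\gr2$, has an invertible linear image $V$ with $w(V^{\circ})=1$ and $w(V)\ls c\log n$.
\item[(iv)] (Sudakov, Pajor and Tomczak-Jaegermann; see \cite{Pi} or \cite[Chapter 1]{BGVV}.) For every symmetric convex body $V\subset\R^n$ and every $r>0$,
\[
\log N(V,rB_2^n)\ls\frac{cn\,w(V)^2}{r^2}\qquad\text{and}\qquad\log N(B_2^n,rV)\ls\frac{cn\,w(V^{\circ})^2}{r^2}.
\]
\end{enumerate}

The idea of using an ellipsoid to select a subspace of half the dimension comes from \cite{DP} and \cite[Section 5]{GPV}. There the subspace is the starting point for building a new body. Here it is all that we need.

\begin{lemma}\label{lem:proj}
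Let $n\gr2$ and let $K\subset\R^n$ be isotropic with $L_K=L_n$. There is a subspace $F$ of dimension at least $n/2$ such that
\begin{equation}\label{eq:proj}
\log N(P_F(K),tB_F)\ls\frac{c_0n^2\log^2n}{t^2}\qquad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Put $D=K-K$ and $A=K\cap c_1\sqrt nB_2^n$, so that $A\subseteq K\subseteq D$. Choose a maximal family of disjoint translates $x_j+A$ with $x_j\in D$. They lie in $2D$, so by (i) and (ii) there are at most $(8/c_2)^n$ of them. By maximality, the sets $x_j+A-A$ cover $D$. Thus
\begin{equation}\label{eq:M}
N(D,2c_1\sqrt nB_2^n)\ls(8/c_2)^n.
\end{equation}
Let $V=T(D)$ be given by (iii), and let $\mathcal E=T^{-1}(B_2^n)$. By (iv),
\begin{equation}\label{eq:ell}
\log N(\mathcal E,D)\ls c_3n\qquad\text{and}\qquad\log N(D,r\mathcal E)\ls\frac{c_3n\log^2n}{r^2}\quad(r>0).
\end{equation}
The first of these bounds and \eqref{eq:M} give $N(\mathcal E,2c_1\sqrt nB_2^n)\ls e^{c_4n}$.

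Let $\lambda_1\gr\cdots\gr\lambda_n$ be the semiaxes of $\mathcal E$, and let $m=\lceil n/2\rceil$. Project the last covering onto the span of the first $m$ axes and compare volumes. This gives $\lambda_m^m\ls e^{c_4n}(2c_1\sqrt n)^m$, so $\lambda_m\ls c_5\sqrt n$. Let $F$ be the span of the axes numbered $m,\ldots,n$. Then $\dim F\gr n/2$ and $P_F(\mathcal E)\subseteq c_5\sqrt nB_F$. Consequently,
\begin{equation}
N(P_F(K),tB_F)\ls N\Big(D,\frac{t}{c_5\sqrt n}\,\mathcal E\Big),
\end{equation}
and \eqref{eq:proj} follows from the second bound in \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Ln}]
Apply Proposition \ref{prop:cells} to the subspace given by Lemma \ref{lem:proj}. At $t=\frac12\sqrt nL_K$, the bounds \eqref{eq:lower} and \eqref{eq:proj} yield
\begin{equation}
\frac{\rho\,qnL_K^2}{I_1(K,Z_q^{\circ}(K))}\ls\frac{4c_0n\log^2n}{L_K^2}.
\end{equation}
Since $L_K=L_n$, this is \eqref{eq:Ln} with $C=4c_0/\rho$. The last assertion of the theorem follows by substitution.
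\end{proof}

\end{document}
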